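\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\capacity}{\mathsf{cap}}
\newcommand{\memory}{\mathsf{m}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\bfg}{\boldsymbol{g}}
\newcommand{\amin}{a_{\min}}
\newcommand{\amax}{a_{\max}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}

\newenvironment{example}[1]{%
\par\smallskip\noindent\textbf{#1}}{%
\hspace{10pt}\hfill$\blacksquare$\par\smallskip}

\begin{document}

\title{Row-by-Row Coding from a Greedy Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Tal, Etzion, and Roth on
efficient sliding-block decodable parallel encoders for constraints of
finite memory.

Such an encoder is specified by an integer circulation on the graph of
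the constraint. Here the circulation is the edge count of a single
closed walk, which is chosen greedily. One averaging inequality per step
shows both that the walk closes and that the rate is near capacity. No
Markov chains, network flows, rounding, or Stirling estimates are needed.

The construction uses only integer arithmetic, and the resulting rate
bound is explicit and stronger than the original one.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G=(V,E,L)$ be a finite directed graph, with $E\neq\emptyset$, whose
edges carry labels $L:E\to\Sigma$. Suppose that $G$ is
\emph{deterministic}, so that a vertex and a label determine at most one
outgoing edge. Suppose also that $G$ has \emph{memory} $\memory$, so that
the word read along a path of length $\memory$ determines the terminal
vertex of that path~\cite{MRS}. The words read along the paths of $G$
form the \emph{constraint} $S=S(G)$, whose capacity is
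\[
\capacity(S)=\lim_{\ell\to\infty}\frac{\log|S\cap\Sigma^\ell|}{\ell}\;.
\]
All logarithms are to base $2$. We write $n=|V|$ and let $A=(a_{i,j})$
be the adjacency matrix of $G$, so that $(A^s)_{i,j}$ counts the paths
of length $s$ from $i$ to $j$. The largest distance from one vertex to
another is denoted by $\diam(G)$. For this to be finite, $G$ is taken to
be irreducible (strongly connected); a remark in
Section~\ref{sec:matrix} covers reducible graphs.

An $M$-track \emph{parallel encoder} for $S$ at rate $R$ is a
finite-state machine with the following behavior.
\begin{enumerate}
\item
In each stage $t=0,1,2,\ldots$ it reads $MR$ arbitrary bits and writes
a row $\bfg^{(t)}=(g^{(t)}_k)_{k=1}^M\in\Sigma^M$.
\item
Every \emph{track} $g^{(0)}_k g^{(1)}_k\cdots g^{(t)}_k$ is a word of $S$.
\end{enumerate}
It is \emph{$(\memory,0)$-sliding-block decodable}, or
$(\memory,0)$-SBD, if the bits read in any stage $t\ge\memory$ can be
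computed efficiently from $\bfg^{(t-\memory)},\ldots,\bfg^{(t)}$.
When the tracks are vertical strips of an array, these encoders yield
row-by-row codes for two-dimensional constraints~\cite[\S II]{TER}.

In~\cite{HR}, Halevy and Roth proved by a probabilistic argument that
sliding-block decodable parallel encoders approach capacity as $M$ grows.
In~\cite{TER}, Tal, Etzion, and Roth gave an efficient construction: for
sufficiently large $M$, they obtained an $(\memory,0)$-SBD encoder with
\begin{multline}
\label{eq:TER}
R\ge\capacity(S)\Bigl(1-\frac{n\,\diam(G)}{2M}\Bigr)\\
-O\left(\frac{n^2\log(M\amax/\amin)}{M-n\,\diam(G)/2}\right),
\end{multline}
where $\amin$ and $\amax$ are the least and greatest positive entries
of $A$. Their encoder is determined by an integer circulation on $G$,
called a multiplicity matrix, and the work lies in finding a good one.
They scale the maxentropic Markov chain on $G$, round it by means of an
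integer flow, repair the resulting imbalances along shortest paths, and
carry the accumulated errors through Stirling's formula. Later work on
weakly constrained codes~\cite{BS,MK,MJKL} likewise starts from integral
Markov chains.

In this work, the encoder of~\cite{TER} is kept and those four steps are
replaced by one greedy walk. The edge counts of a closed walk form an
integer circulation, so there is nothing to round or repair, and the
rate can be followed one step at a time. This gives the next theorem.

\begin{theo}
\label{theo:main}
Let $G$ be a deterministic graph with $n$ vertices and memory $\memory$.
For every $M>\diam(G)$, there is an $M$-track $(\memory,0)$-SBD parallel
encoder for $S=S(G)$ whose rate satisfies
\begin{equation}
\label{eq:main}
R\ge\capacity(S)\Bigl(1-\frac{\diam(G)}{M}\Bigr)
-\frac{n^2\log(M+1)}{M}\;.
\end{equation}
Constructing the encoder, encoding a row, and decoding a row each take
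time polynomial in $M$ and the parameters of $G$. In particular,
(\ref{eq:TER}) holds for all $M>\max\{1,\,n\,\diam(G)/2\}$, with $2$ as
the implied constant.
\end{theo}

The proof draws on several familiar ideas. The mere existence of a good
matrix follows from the pigeonhole principle for Markov types
(see~\cite{DLS}), but searching through all types can take time
exponential in $n$. Our walk avoids the search in the spirit of the
method of conditional expectations~\cite{ES}. Its rule is the
Jefferson--D'Hondt rule of apportionment~\cite{BY}, which is known to
locate the mode of a multinomial distribution (see~\cite{Finucan}), and
its analysis resembles that of Laplace's add-one estimator.
Deterministic walks that imitate Markov chains are studied
in~\cite{HP}. We have not seen these ideas used to construct
multiplicity matrices. No result of the cited works is assumed in the
proof.

The paper is organized as follows. Section~\ref{sec:encoder} recalls how
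a multiplicity matrix defines an encoder. Section~\ref{sec:matrix},
which contains the new argument, finds the matrix.
Section~\ref{sec:enumerative} supplies the routine map from bits to
rows, and the Appendix puts the bounds together.

\section{Definition of the encoder}
\label{sec:encoder}

The encoder in this section is that of~\cite[\S III]{TER}.

Let $D=(d_{i,j})_{i,j\in V}$ be a nonnegative integer matrix that
vanishes wherever $A$ does. Put $r_i=\sum_j d_{i,j}$ and $N=\sum_i r_i$.
A vector $\bfv\in V^N$ is \emph{typical} if it contains $r_i$ copies of
each vertex $i$. A \emph{move} from a typical $\bfv$ is a vector
$\bfe\in E^N$ in which each $e_k$ starts at $v_k$ and, for all $i$ and
$j$, exactly $d_{i,j}$ entries lead from $i$ to $j$.

To specify a move, we split the $r_i$ positions holding $i$ into groups
of sizes $d_{i,j}$, $j\in V$, and then pick one of $a_{i,j}$ edges for
each position in group $j$. Hence, with $0^0=1$, the number of moves
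from any typical vector is
\begin{equation}
\label{eq:Delta}
\Delta(D)=\prod_{i\in V}\Bigl(r_i!\prod_{j\in V}
\frac{a_{i,j}^{d_{i,j}}}{d_{i,j}!}\Bigr)\;.
\end{equation}
When $a_{i,j}>0$, adding $1$ to $d_{i,j}$ therefore multiplies
$\Delta(D)$ by
\begin{equation}
\label{eq:ratio}
\frac{a_{i,j}\,(r_i+1)}{d_{i,j}+1}\;.
\end{equation}

We call $D$ a \emph{multiplicity matrix} if $1\le N\le M$ and
$\sum_i d_{i,j}=r_j$ for every $j$. In that case, the terminal vertices
of any move again form a typical vector.

The states of the encoder are the typical vectors, and any one of them
may serve as the initial state. In each stage,
$\lfloor\log\Delta(D)\rfloor$ input bits select a move $\bfe$ from the
current state (see Section~\ref{sec:enumerative}). The label $L(e_k)$ is
written to track $k$ for $k\le N$, the other tracks copy track $1$, and
the terminal vertices of $\bfe$ become the new state. Every track thus
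follows a path in $G$, and the rate is
\begin{equation}
\label{eq:rate}
R=\frac{\lfloor\log\Delta(D)\rfloor}{M}\;.
\end{equation}

To decode stage $t\ge\memory$, try to read
$g_k^{(t-\memory)}\cdots g_k^{(t-1)}$ from each vertex of $G$. Since the
memory is $\memory$, all successful attempts end at the same vertex,
which is $v_k$. Since $G$ is deterministic, $v_k$ and $g_k^{(t)}$
identify $e_k$. Doing this for all $k\le N$ recovers the state and the
move, and hence the input bits. So the encoder is $(\memory,0)$-SBD.

\section{Growing a good multiplicity matrix}
\label{sec:matrix}

Let $M>\diam(G)$, and let $C$ be the largest diagonal entry found in any
of $A,A^2,\ldots,A^M$. Fix $u\in V$ and $1\le N\le M$ with
\[
C=(A^N)_{u,u}\;.
\]
An edge followed by a shortest path back to its start is a closed path
of length at most $M$, so $C\ge1$. We first show that $C$ is large, and
then find a matrix $D$ for which $\Delta(D)$ is nearly as large.

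\begin{lemm}
\label{lemm:count}
$\log(nC)\ge(M-\diam(G))\cdot\capacity(S)$.
\end{lemm}

\begin{IEEEproof}
Put $\ell=M-\diam(G)$. Appending a fixed shortest path from $j$ to $i$
maps the length-$\ell$ paths from $i$ to $j$ injectively to closed paths
at $i$, all of one length between $1$ and $M$. So every entry of
$A^\ell$ is at most $C$. A path of length $k\ell$ is given by its
vertices at times $0,\ell,\ldots,k\ell$ and the $k$ segments between
them. Thus,
\begin{equation}
\label{eq:segments}
|S\cap\Sigma^{k\ell}|\le n^{k+1}C^k\;.
\end{equation}
Take logarithms, divide by $k$, and let $k\to\infty$.
\end{IEEEproof}

Let $x_s(j)=(A^s)_{j,u}$ be the number of ways to reach $u$ from $j$ in
exactly $s$ steps. For $s\ge1$,
\begin{equation}
\label{eq:recursion}
x_s(i)=\sum_{j\in V}a_{i,j}\,x_{s-1}(j)\;.
\end{equation}
The \emph{greedy walk} starts with $i=u$ and $D=0$, and does the
following for $s=N,N-1,\ldots,1$.
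\begin{enumerate}
\item
Choose $j\in V$ that maximizes
$\displaystyle\frac{a_{i,j}\,x_{s-1}(j)}{d_{i,j}+1}$.
\item
Add $1$ to $d_{i,j}$, and set $i\leftarrow j$.
\end{enumerate}

\begin{lemm}
\label{lemm:walk}
The greedy walk ends with a multiplicity matrix $D$ such that
\[
\Delta(D)\ge\frac{C}{(N+1)^{n(n-1)}}\;.
\]
\end{lemm}

\begin{IEEEproof}
When the walk is at $i$ with $s$ steps left, define
\[
\Phi=\Delta(D)\cdot x_s(i)\;.
\]
Initially, $\Phi=C>0$. Consider a step that begins with $\Phi>0$, and
let $\mu$ be the maximum attained in it. By~(\ref{eq:recursion}),
\begin{equation}
\label{eq:key}
x_s(i)\le\sum_{j\in V}\mu\,(d_{i,j}+1)=\mu\,(r_i+n)\;.
\end{equation}
So $\mu>0$, and the chosen $j$ has $a_{i,j}>0$. By~(\ref{eq:ratio})
and~(\ref{eq:key}), the value of $\Phi$ after the step is
\begin{equation}
\label{eq:step}
\Delta(D)\,(r_i+1)\,\mu\;\ge\;\Phi\cdot\frac{r_i+1}{r_i+n}\;,
\end{equation}
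where $D$, $r_i$, and $\Phi$ are taken before the step.

It follows that $\Phi$ stays positive. At the end, this means that
$x_0(i)>0$, so $i=u$ and $\Phi=\Delta(D)$. The walk has thus traced a
closed path of length $N$ in $G$. Such a path enters each vertex as
often as it leaves it, so $D$ is a multiplicity matrix.

Finally, group the factors in~(\ref{eq:step}) by the vertex being left.
If $i$ is left $r\le N$ times in all, then $r_i=0,1,\ldots,r-1$ at these
departures, and their factors multiply to
\[
\frac{r!\,(n-1)!}{(r+n-1)!}=\prod_{h=1}^{n-1}\frac{h}{r+h}
\ge\frac{1}{(N+1)^{n-1}}\;.
\]
Multiplying over the $n$ vertices gives the bound.
\end{IEEEproof}

Computing the powers of $A$ and running the walk take $O(Mn^3)$
arithmetic operations on integers of $O(M\log(2|E|))$ bits, the
fractions being compared by cross-multiplication.

\begin{example}{Example:}
The running example of~\cite{TER} has $M=12$ and the matrix $A$ below.
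Here $u=1$, $N=12$, and $C=927$. With ties broken toward the smaller
vertex, the walk visits
\[
1,1,2,1,1,2,3,1,1,1,2,1,1\;,
\]
and we have
\[
A=\begin{pmatrix}1&1&0\\1&0&1\\1&0&0\end{pmatrix},\qquad
D=\begin{pmatrix}5&3&0\\2&0&1\\1&0&0\end{pmatrix}.
\]
Thus $\Delta(D)=168$, or $7$ bits per row. The matrix found
in~\cite{TER} gives $105$, or $6$ bits per row.
\end{example}

\emph{Remark (reducible graphs):}
Irreducibility can be dropped, provided that $G$ has a cycle and
$\diam(G)$ is read as the largest finite distance. An edge on a cycle
still gives $C\ge1$, and only~(\ref{eq:segments}) needs attention. The
bound $(A^\ell)_{i,j}\le C$ remains valid when $i$ and $j$ lie in the
same strongly connected component, and a path changes component at most
$n-1$ times. So~(\ref{eq:segments}) holds with an extra factor
$K^{n-1}$, where $K$ is the largest entry of $A^\ell$. This factor does
not affect the limit as $k\to\infty$.

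\section{Exact enumerative coding}
\label{sec:enumerative}

It remains to convert efficiently between integers
$0\le\psi<\Delta(D)$ and moves from a typical $\bfv$. We use Cover's
enumerative method~\cite{Cover}, with a fixed order on $E$.

Suppose that $e_1,\ldots,e_{k-1}$ have been chosen. Let $D'$, with row
sums $r'_i$, be what remains of $D$ after these edges are deducted. The
vector $(v_k,\ldots,v_N)$ is typical for $D'$, so the move has
$\Delta(D')$ completions. Put $i=v_k$. By~(\ref{eq:ratio}), the number
of completions in which $e_k$ is a given edge $e$ from $i$ to $j$ equals
\[
c(e)=\Delta(D')\cdot\frac{d'_{i,j}}{a_{i,j}\,r'_i}\;.
\]

The encoder scans the edges $e$ leaving $i$ in order. If $\psi\ge c(e)$,
it subtracts $c(e)$ from $\psi$ and continues; otherwise it sets $e_k=e$.
As the numbers $c(e)$ sum to $\Delta(D')$, an edge is always selected,
and the condition $0\le\psi<\Delta(D')$ passes from each position to the
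next. After position $N$ we have $\Delta(D')=1$, and so $\psi=0$. The
decoder therefore recovers the original $\psi$ by summing $c(e)$ over
all the edges that were skipped. Each direction takes $O(M|E|)$
arithmetic operations on integers of $O(M\log(2|E|))$ bits.

This suffices for Theorem~\ref{theo:main}. The faster floating-point
coder of~\cite[\S VII]{TER} does not depend on how $D$ was found, so it
may be used with our matrix as well.

\section{Appendix}
\label{sec:appendix}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:main}]
Use the encoder of Section~\ref{sec:encoder} with the matrix of the
greedy walk. Its decodability and the running times were established
above. By~(\ref{eq:rate}) and Lemmas~\ref{lemm:count}
and~\ref{lemm:walk},
\begin{multline*}
MR\ge(M-\diam(G))\cdot\capacity(S)\\
-n(n-1)\log(M+1)-\log n-1\;.
\end{multline*}
Since $\log n+1\le n\le n\log(M+1)$, this yields~(\ref{eq:main}).

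To deduce~(\ref{eq:TER}), note that $\capacity(S)\ge0$ and that
$\diam(G)\le n\,\diam(G)/2$ (both sides are zero when $n=1$). Also, for
$M>\max\{1,\,n\,\diam(G)/2\}$,
\[
\frac{\log(M+1)}{M}\le\frac{2\log(M\amax/\amin)}{M-n\,\diam(G)/2}\;.
\]
Substituting these into~(\ref{eq:main}) completes the proof.
\end{IEEEproof}

\end{document}
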